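# Rigidity of free arrangements and Terao's freeness conjecture for oriented matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a real free arrangement of any rank is determined up to projective equivalence by its oriented matroid and its localizations of rank 3. Hence freeness depends only on the oriented matroid whenever at most three hyperplanes contain each flat of codimension 2, with no bound on the rank or on the number of hyperplanes. Over an arbitrary field, the failure of this local-to-global principle is controlled by a finite abelian group that can be read off from the matroid. We also prove that the cross-ratios of the pencils define a morphism on the moduli space of a matroid which is unramified outside the nonfree locus.

## 1. Introduction

Let $V$ be a vector space of dimension $r\ge 3$ over a field $k$, and let $S=\operatorname{Sym}(V^*)$. An **arrangement** $\mathcal A=\{H_1,\dots,H_n\}$ consists of distinct hyperplanes $H_i=\ker\alpha_i$, and we always assume that the forms $\alpha_i$ span $V^*$. The arrangement is **free** if

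$$D(\mathcal A)=\{\theta\in\operatorname{Der}(S)\mid \theta(\alpha_i)\in\alpha_iS\text{ for all }i\}$$

is a free $S$-module.

**Conjecture 1.1** (Terao, see [OT92, Conjecture 4.138]). *If two arrangements over the same field have the same matroid and one of them is free, then so is the other.*

In rank 3, Barakat and Kühne verified the conjecture for up to 14 hyperplanes in every characteristic by computing nonfree loci in moduli spaces [BK23]. Anghel and Stan reached 20 hyperplanes over $\mathbb C$ [AS26]. Tsujie recently found a counterexample with 27 hyperplanes over $\mathbb F_{121}$ [Tsu26]. In arbitrary rank, Yuzvinsky showed that freeness is an open condition among the arrangements with a given matroid [Yuz93a].

In this paper we show that a free arrangement is controlled by its localizations of small rank. The main result is the following.

**Theorem 1.2.** *Let $\mathcal A$ and $\mathcal A'$ be real arrangements with the same oriented matroid. Assume that $\mathcal A$ is free and that corresponding localizations of rank 3 are projectively equivalent. Then $\mathcal A$ and $\mathcal A'$ are projectively equivalent. In particular, $\mathcal A'$ is free.*

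We say that a matroid, or an arrangement representing it, has **short lines** if every flat of rank 2 has at most three elements. This class is much larger than that of regular matroids, whose freeness is studied in [LW26]. It contains all subarrangements of the Weyl arrangements of types $A$, $D$, $E$, and all real arrangements with normal vectors in $\{0,1\}^r$. For this class the hypothesis on the localizations is automatic.

**Corollary 1.3.** *The freeness of a real arrangement with short lines depends only on its oriented matroid. If the arrangement is free, it is the only realization of its oriented matroid up to projective equivalence.*

Both statements come from a result over an arbitrary field. In Section 2 we attach to a matroid $M$ a finitely generated abelian group $T(M)$, which depends only on the flats of rank at most 3. Two representations with equivalent localizations of rank 3 determine a character $T(M)\to k^\times$, which we call their **twist**.

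**Theorem 1.4.** *Let $\mathcal A$ be a free arrangement over a field $k$ with matroid $M$.*

1. *The group $T(M)$ is finite, and its order is invertible in $k$.*
2. *Let $\mathcal A'$ be a representation of $M$ over $k$ whose localizations of rank 3 are projectively equivalent to those of $\mathcal A$. Then $\mathcal A$ and $\mathcal A'$ are projectively equivalent if and only if their twist is trivial.*

Infinitesimally, the localizations of rank 2 already suffice. Let $\mathcal M(M)$ be the moduli scheme of $M$ over $\mathbb Z$. Let $\operatorname{NFL}(M)\subseteq\mathcal M(M)$ be its **nonfree locus**, the set of points that correspond to nonfree arrangements. The cross-ratios on the flats of rank 2 define a morphism $\operatorname{cr}\colon\mathcal M(M)\to\mathbb A^N_{\mathbb Z}$.

**Theorem 1.5.** *The morphism $\operatorname{cr}$ is unramified outside $\operatorname{NFL}(M)$. In particular, freeness is constant on every connected component of every fiber of $\operatorname{cr}$.*

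For matroids with short lines we have $N=0$, so in every characteristic Terao's conjecture holds for them up to lattice isotopy.

These results fall short of Terao's conjecture in characteristic 0, which remains open. Even for short lines we cannot remove the orientation from Corollary 1.3. The only obstacle is possible 2-torsion in $T(M)$.

We now describe the method. Section 3 recalls a complex of graded modules which is exact for free arrangements. This complex is not new. Its part of degree 0 is the beginning of the complex of Brandt and Terao [BT94], and the graded version appears in the work of DiPasquale [DiP23]. The idea of using homogeneous components of low degree as obstructions to freeness goes back to Yuzvinsky [Yuz93b], who proved in this way that free arrangements are formal. Theorem 1.5 is a geometric reading of exactness in degree 1. The main step is in Section 4, where we play degrees 0 and 1 against each other: degree 0 turns an additive character of $T(M)$ into a deformation, and degree 1 shows that this deformation is trivial.

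In Section 5 we list the free matroids of rank 3 with short lines. The proofs of the statements above are completed in Section 6. We end with examples and a conjecture in Section 7.

## 2. Matroids, their representations, and twists

Let $M$ be a simple matroid of rank $r$ on $E=\{1,\dots,n\}$. We view flats as subsets of $E$. Flats of rank 2 are **lines** and flats of rank 3 are **planes**. A line is **nontrivial** if it has at least three elements.

A **representation** of $M$ is a family $(\alpha_i)_{i\in E}$ in $V^*$ with matroid $M$, and we identify it with the arrangement $\mathcal A$ that it defines. For a flat $X$, let $W_X$ be the span of the $\alpha_i$ with $i\in X$. The **localization** $\mathcal A_X$ is the subarrangement $\{H_i\mid i\in X\}$.

**Definition 2.1.** Two representations $(\alpha_i)$ and $(\alpha'_i)$ are **equivalent on a flat $X$** if there are a linear isomorphism $g_X\colon W_X\to W'_X$ and scalars $\lambda_{i,X}\in k^\times$ such that

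$$g_X(\alpha_i)=\lambda_{i,X}\,\alpha'_i\qquad\text{for all }i\in X.\tag{2.1}$$

This is what we mean by projective equivalence of the two localizations at $X$. The case $X=E$ is projective equivalence of the two arrangements.

We use the following elementary fact twice.

**Remark 2.2.** Let $L$ be a nontrivial line. An endomorphism of the two-dimensional space $W_L$ that has every $\alpha_i$ with $i\in L$ as an eigenvector is a scalar, because it has three pairwise independent eigenvectors.

### 2.1. The group $T(M)$

For a flat $X$, let $\Gamma_X$ be the bipartite incidence graph between the elements of $X$ and the nontrivial lines contained in $X$. Write $\Gamma=\Gamma_E$.

**Definition 2.3.** We set

$$T(M)=\operatorname{coker}\Big(\bigoplus_{P\text{ plane}}H_1(\Gamma_P;\mathbb Z)\longrightarrow H_1(\Gamma;\mathbb Z)\Big).$$

Let $G$ be an abelian group. A class in $H^1(\Gamma;G)=\operatorname{Hom}(H_1(\Gamma;\mathbb Z),G)$ is given by a family $(u_{i,L})$ in $G$, indexed by the pairs $i\in L$ with $L$ a nontrivial line. The class vanishes if and only if $u_{i,L}=c_i-c_L$ for suitable $c_i,c_L\in G$. By definition,

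$$\operatorname{Hom}(T(M),G)=\{u\in H^1(\Gamma;G)\mid u|_{\Gamma_P}=0\text{ for every plane }P\}.\tag{2.2}$$

### 2.2. The twist of two representations

Suppose that $\mathcal A$ and $\mathcal A'$ are equivalent on every plane. Since $r\ge3$, they are also equivalent on every line. For each nontrivial line $L$ choose $g_L$ and $\lambda_{i,L}$ as in (2.1). By Remark 2.2, the map $g_L$ is unique up to a scalar. Hence the class

$$\tau(\mathcal A,\mathcal A')=[(\lambda_{i,L})]\in H^1(\Gamma;k^\times)$$

does not depend on the choices. It is also unchanged when the forms $\alpha_i$ or $\alpha_i'$ are rescaled.

If the two representations are equivalent on a flat $X$, we may take $g_L=g_X|_{W_L}$ for all $L\subseteq X$. Then $\lambda_{i,L}=\lambda_{i,X}$ depends only on $i$, so the class is trivial on $\Gamma_X$. This applies to every plane. By (2.2), the class is therefore a character

$$\tau(\mathcal A,\mathcal A')\colon T(M)\to k^\times,$$

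the **twist** of $\mathcal A$ and $\mathcal A'$. Taking $X=E$ shows that projectively equivalent arrangements have trivial twist.

### 2.3. The moduli scheme and the cross-ratio morphism

A representation of $M$ over a local ring is an $r\times n$ matrix whose maximal minors are units for the bases of $M$ and zero otherwise.

Fix a basis $B$ of $M$. Consider the bipartite graph that joins $i\in E\setminus B$ to the elements of $B$ in its fundamental circuit, and fix a spanning tree in each component of this graph. By row operations and column scalings, every representation can be brought into a unique normal form, in which the columns of $B$ form the identity matrix and the entries indexed by the tree edges equal 1.

The scheme $\mathcal M(M)$ parametrizes these normal forms. It is of finite type over $\mathbb Z$, and its points over a local ring are the equivalence classes of labelled representations. In the terminology of [BK23] it is a representation slice.

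On each nontrivial line $L$ choose three elements. Every further element of $L$ has a cross-ratio with these three. Together these functions define

$$\operatorname{cr}\colon\mathcal M(M)\to\mathbb A^N_{\mathbb Z},\qquad N=\sum_{L\text{ nontrivial}}(|L|-3).$$

## 3. An exact complex for free arrangements

Fix a representation $\mathcal A$ of $M$ over $k$. We grade $\operatorname{Der}(S)=S\otimes V$ by the degree of the coefficients. For a flat $X$ define the graded modules

$$C(X)=\operatorname{coker}\Big(\operatorname{Der}(S)\longrightarrow\bigoplus_{i\in X}S/\alpha_iS\Big),\qquad\theta\longmapsto(\theta(\alpha_i))_{i\in X},$$

$$Q(X)=\operatorname{coker}\Big(C(X)\longrightarrow\bigoplus_{L\subseteq X}C(L)\Big),$$

where $L$ runs over the lines contained in $X$. Here and below, the maps $C(X)\to C(Y)$ and $Q(X)\to Q(Y)$ for $Y\subseteq X$ are induced by the coordinate projections.

Note that $C(X)=0$ if $X$ is independent, and that $Q(X)=0$ if $X$ has rank at most 2. The kernel of the map defining $C(X)$ is $D(\mathcal A_X)$.

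The next statement is the part of the exactness theorem of [DiP23] that we need. We include the short proof.

**Proposition 3.1.** *If $\mathcal A$ is free, then the maps*

$$\rho\colon C(E)\to\bigoplus_{L\text{ line}}C(L)\qquad\text{and}\qquad\sigma\colon Q(E)\to\bigoplus_{P\text{ plane}}Q(P)$$

*are injective.*

*Proof.* Suppose that $\mathcal A_Y$ is free for a flat $Y$. Then both $\operatorname{Der}(S)/D(\mathcal A_Y)$ and $\bigoplus_{i\in Y}S/\alpha_iS$ have projective dimension at most 1, so $\operatorname{pd}C(Y)\le2$. This holds for $Y=E$ by assumption. It holds for every line because arrangements of rank 2 are free. Recall also that the associated primes of a finitely generated $S$-module of projective dimension at most $c$ have height at most $c$, by the Auslander–Buchsbaum formula.

For a prime $\mathfrak p\subset S$ put $X=\{i\mid\alpha_i\in\mathfrak p\}$. This is a flat of rank at most $\operatorname{ht}\mathfrak p$. Since $(S/\alpha_iS)_{\mathfrak p}=0$ for $i\notin X$, we have

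$$C(Y)_{\mathfrak p}=C(Y\cap X)_{\mathfrak p}\qquad\text{for every flat }Y.\tag{3.1}$$

Let $\mathfrak p$ be an associated prime of $\ker\rho$. It is associated to $C(E)$, so $X$ has rank at most 2. If the rank is at most 1, then $C(E)_{\mathfrak p}=0$ by (3.1). If $X$ is a line, the component of $\rho_{\mathfrak p}$ indexed by $X$ is an isomorphism. In both cases $(\ker\rho)_{\mathfrak p}=0$, a contradiction. Thus $\rho$ is injective.

It follows that $Q(E)=\operatorname{coker}\rho$ has projective dimension at most 3. Let $\mathfrak p$ be an associated prime of $\ker\sigma$, so that $X$ has rank at most 3. By (3.1), $C(L)_{\mathfrak p}=0$ for every line $L\not\subseteq X$, and hence $Q(E)_{\mathfrak p}=Q(X)_{\mathfrak p}$. This module vanishes if $X$ has rank at most 2. If $X$ is a plane, the component of $\sigma_{\mathfrak p}$ indexed by $X$ is an isomorphism. Again $(\ker\sigma)_{\mathfrak p}=0$, a contradiction. $\square$

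We need only three homogeneous components of this statement. For a flat $X$ let

$$U_X=\{(\alpha_i(v))_{i\in X}\mid v\in V\}\subseteq k^X,$$

so that $C(X)_0=k^X/U_X$. The derivations of degree 1 correspond to the endomorphisms $A$ of $V$, acting by $\alpha\mapsto\alpha\circ A$.

**Corollary 3.2.** *Let $\mathcal A$ be free.*

1. *If $z\in k^E$ satisfies $z|_L\in U_L$ for every line $L$, then $z\in U_E$.*
2. *Let $\beta_i\in V^*$ for $i\in E$. Suppose that for every line $L$ there is $A_L\in\operatorname{End}(V)$ with $\beta_i-\alpha_i\circ A_L\in k\alpha_i$ for all $i\in L$. Then there is $A\in\operatorname{End}(V)$ with $\beta_i-\alpha_i\circ A\in k\alpha_i$ for all $i\in E$.*
3. *Let $w_L\in k^L/U_L$ for every line $L$. Suppose that for every plane $P$ some vector in $k^P$ restricts to $w_L$ for all lines $L\subseteq P$. Then some vector in $k^E$ restricts to $w_L$ for all lines $L$.*

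*Proof.* These statements express the injectivity of $\rho$ in degree 0, of $\rho$ in degree 1, and of $\sigma$ in degree 0, respectively. $\square$

Part (1) is Yuzvinsky's theorem that free arrangements are formal [Yuz93b].

## 4. Additive characters of $T(M)$

**Proposition 4.1.** *If $M$ has a free representation over $k$, then every homomorphism from $T(M)$ to the additive group of $k$ is zero.*

*Proof.* Let $(\alpha_i)$ be a free representation. By (2.2), a homomorphism $T(M)\to k$ is given by a family $(u_{i,L})$ in $k$ whose class vanishes on every $\Gamma_P$. We show that its class vanishes on $\Gamma$. For lines with two elements put $u_{i,L}=0$. Such lines satisfy $k^L/U_L=0$.

*Step 1: the family defines a deformation.* For $v\in V$ and a line $L$ set

$$w_L(v)=(u_{i,L}\,\alpha_i(v))_{i\in L}+U_L\ \in\ k^L/U_L.$$

Let $P$ be a plane. By assumption there are scalars $c_i^P$ and $c_L^P$ with $u_{i,L}=c^P_i-c^P_L$ for all nontrivial lines $L\subseteq P$ and all $i\in L$. The vector $(c_L^P\alpha_i(v))_{i\in L}$ lies in $U_L$. Hence $(c_i^P\alpha_i(v))_{i\in P}$ restricts to $w_L(v)$ for every line $L\subseteq P$.

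By Corollary 3.2(3), some vector $(\beta_i(v))_{i\in E}$ restricts to $w_L(v)$ for all lines $L$. Choosing these vectors on a basis of $V$ and extending linearly, we obtain linear forms $\beta_i\in V^*$.

For each line $L$, the linear map $v\mapsto(\beta_i(v)-u_{i,L}\alpha_i(v))_{i\in L}$ takes its values in $U_L$. It therefore lifts along the surjection $V\to U_L$ to an endomorphism $A_L$ of $V$. This means that

$$\beta_i=\alpha_i\circ A_L+u_{i,L}\,\alpha_i\qquad\text{for all }i\in L.\tag{4.1}$$

*Step 2: the deformation is trivial.* By (4.1), the forms $\beta_i$ satisfy the hypothesis of Corollary 3.2(2). So there are $A\in\operatorname{End}(V)$ and $c_i\in k$ with

$$\beta_i=\alpha_i\circ A+c_i\,\alpha_i\qquad\text{for all }i\in E.\tag{4.2}$$

Let $L$ be a nontrivial line. Comparing (4.1) and (4.2) gives

$$\alpha_i\circ(A_L-A)=(c_i-u_{i,L})\,\alpha_i\qquad\text{for all }i\in L.$$

Thus composition with $A_L-A$ preserves $W_L$ and has every $\alpha_i$ with $i\in L$ as an eigenvector. By Remark 2.2, the eigenvalue $c_i-u_{i,L}$ does not depend on $i\in L$. Calling it $c_L$, we obtain $u_{i,L}=c_i-c_L$ on all of $\Gamma$. $\square$

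## 5. The free matroids of rank 3 with short lines

The following list is well known. We derive it to keep the paper self-contained.

**Proposition 5.1.** *Let $M$ be a simple matroid of rank 3 with short lines which has a free representation. Then $M$ is one of the following:*

- *the free matroid on three elements;*
- *a line with three elements together with one further element;*
- *two lines with three elements each and a common element;*
- *the graphic matroid $M(K_4)$;*
- *the non-Fano matroid or the Fano matroid;*
- *the affine geometry $AG(2,3)$.*

*Except for $AG(2,3)$, each of them has at most one representation over any given field, up to projective equivalence.*

*Proof.* Let $t$ be the number of nontrivial lines. The linear coefficient of the characteristic polynomial is $\sum_L(|L|-1)=\binom n2-t$. By Terao's factorization theorem [OT92, Theorem 4.137], this polynomial has integer roots $1,d_2,d_3$ with $d_2+d_3=n-1$. Hence $t=\binom{n-1}2-d_2d_3$. On the other hand, each element lies on at most $\lfloor(n-1)/2\rfloor$ nontrivial lines. Therefore

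$$\binom{n-1}{2}-\Big\lfloor\frac{(n-1)^2}{4}\Big\rfloor\ \le\ t\ \le\ \frac n3\Big\lfloor\frac{n-1}{2}\Big\rfloor.$$

The left side is at least $(n-1)(n-3)/4$ and the right side is at most $n(n-1)/6$. So $n\le9$. For $n=8$ the inequalities read $9\le t\le8$, which is impossible.

For $n=3,4,5$ the lower bounds are $0,1,2$. A matroid of rank 3 on that many elements cannot have more nontrivial lines, and we obtain the first three matroids.

For $n=6$ we get $t=4$, with two nontrivial lines through each element. This is $M(K_4)$.

For $n=7$ we get $t\in\{6,7\}$. If $t=7$, the lines form the Steiner triple system on seven points, which is the Fano matroid. If $t=6$, three pairs lie on no nontrivial line, and every element belongs to an even number of these pairs. They therefore form a triangle, and $M$ is the non-Fano matroid.

For $n=9$ we get $t=12$. The unique Steiner triple system on nine points is $AG(2,3)$.

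The first four matroids are graphic, and hence uniquely representable over every field. A representation of the Fano or the non-Fano matroid consists of a projective frame and its three diagonal points, so it is unique as well. $\square$

## 6. Proofs of the main results

*Proof of Theorem 1.4.* The group $T(M)$ is finitely generated. If it were infinite, it would surject onto $\mathbb Z$. If $\operatorname{char}k=p>0$ divided its order, it would surject onto $\mathbb Z/p$. In either case there would be a nonzero homomorphism $T(M)\to k$, contrary to Proposition 4.1. This proves (1).

We saw in Section 2.2 that projectively equivalent arrangements have trivial twist. Conversely, assume that the twist is trivial, so that $\lambda_{i,L}=c_i/c_L$ with $c_i,c_L\in k^\times$. Replace $\alpha_i'$ by $c_i\alpha_i'$ and $g_L$ by $c_Lg_L$. Then $g_L(\alpha_i)=\alpha'_i$ for every nontrivial line $L$ and every $i\in L$.

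The two families of forms now satisfy the same linear relations on every line. In other words, $U'_L=U_L$ for all lines $L$, where $U'_X$ is defined from $\mathcal A'$ as $U_X$ is from $\mathcal A$. Corollary 3.2(1) gives $U'_E\subseteq U_E$. Both spaces have dimension $r$, so they are equal. Hence the $\alpha_i$ and the $\alpha'_i$ satisfy exactly the same linear relations, and $\alpha_i\mapsto\alpha_i'$ extends to a linear isomorphism. $\square$

*Proof of Theorem 1.2.* Choose the defining forms so that the two families have the same signed circuits. Let $i,j,l$ be distinct elements of a nontrivial line $L$. They satisfy a relation $a\alpha_i+b\alpha_j+c\alpha_l=0$ with $abc\ne0$. Applying $g_L$ gives

$$a\lambda_{i,L}\,\alpha'_i+b\lambda_{j,L}\,\alpha'_j+c\lambda_{l,L}\,\alpha'_l=0.$$

The two relations have the same sign pattern up to a global sign. So all $\lambda_{i,L}$ with $i\in L$ have the same sign. After replacing $g_L$ by $-g_L$ where necessary, all $\lambda_{i,L}$ are positive.

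The twist is therefore a homomorphism $T(M)\to\mathbb R_{>0}$. The source is finite by Theorem 1.4(1) and the target is torsion-free, so the twist is trivial. Theorem 1.4(2) completes the proof. $\square$

*Proof of Corollary 1.3.* Let $\mathcal A$ be a real free arrangement with short lines, and let $\mathcal A'$ have the same oriented matroid. Localizations of free arrangements are free [OT92, Theorem 4.37], so every plane of the matroid occurs in Proposition 5.1. The matroid $AG(2,3)$ has no line with exactly two elements, so it has no real representation by the Sylvester–Gallai theorem. Hence $\mathcal A$ and $\mathcal A'$ are equivalent on every plane, and Theorem 1.2 applies. $\square$

*Proof of Theorem 1.5.* Take a point outside $\operatorname{NFL}(M)$ and let $k$ be an algebraic closure of its residue field. The corresponding representation $(\alpha_i)$ over $k$ is free. Since $\operatorname{cr}$ is of finite type, it suffices to show that its geometric fiber has zero tangent space at this point.

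A tangent vector is a representation $\tilde\alpha_i=\alpha_i+\varepsilon\beta_i$ over $k[\varepsilon]/(\varepsilon^2)$, in normal form, whose cross-ratios equal those of $(\alpha_i)$.

Let $L$ be a line and let $i,j\in L$ be distinct. Extend $\{i,j\}$ to a basis of $M$. Since the minors of the nonbases vanish, Cramer's rule shows that every $\tilde\alpha_l$ with $l\in L$ is a combination of $\tilde\alpha_i$ and $\tilde\alpha_j$. For $l\neq i,j$ both coefficients are units.

We can therefore choose $A_L\in\operatorname{End}(V)$ such that $\alpha_l\circ(1+\varepsilon A_L)$ is a unit multiple of $\tilde\alpha_l$ for the three chosen elements $l$ of $L$, or for both elements if $|L|=2$. Because the cross-ratios agree, the same holds for all $l\in L$. Thus $\beta_l-\alpha_l\circ A_L\in k\alpha_l$ for all $l\in L$.

Corollary 3.2(2) now provides $A\in\operatorname{End}(V)$ and $c_i\in k$ with

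$$\tilde\alpha_i=(1+\varepsilon c_i)\,\alpha_i\circ(1+\varepsilon A)\qquad\text{for all }i\in E.$$

So $(\tilde\alpha_i)$ is equivalent to the constant representation. By the uniqueness of the normal form it is constant, and the tangent vector is zero.

A point at which a morphism of finite type is unramified is open and closed in its fiber. Hence every connected component of a fiber is either a single free point or contained in $\operatorname{NFL}(M)$. $\square$

**Corollary 6.1.** *Let $M$ be a matroid with short lines, and let $k$ be a field.*

1. *The scheme $\mathcal M(M)$ is unramified over $\mathbb Z$ outside $\operatorname{NFL}(M)$. Up to projective equivalence, $M$ has finitely many free representations over $k$, and each is an isolated reduced point of $\mathcal M(M)_k$.*
2. *If no plane of $M$ is isomorphic to $AG(2,3)$ and $\operatorname{Hom}(T(M),k^\times)$ is trivial, then Terao's conjecture holds for $M$ over $k$.*

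*Proof.* Part (1) is Theorem 1.5 with $N=0$, together with the fact that a scheme of finite type over a field has finitely many isolated points. For (2), suppose that one representation is free. By Proposition 5.1, every other representation is equivalent to it on all planes, and Theorem 1.4(2) applies. $\square$

## 7. Further examples

**Example 7.1** (Local freeness is not enough). For $r\ge4$ and $a\ne0,1$, let $\mathcal A_a$ be the real arrangement defined by

$$x_1\cdots x_r\,(x_1-x_2)(x_2-x_3)\cdots(x_{r-1}-x_r)(x_r-ax_1).$$

Its matroid is the whirl of rank $r$, which has short lines. Every proper localization is the arrangement of a chordal graph, so it is free and projectively unique. The arrangements with $a>1$ all have the same oriented matroid.

The graph $\Gamma$ has a single cycle, and no plane contains it. Hence $T(M)\cong\mathbb Z$. The twist of $\mathcal A_a$ and $\mathcal A_b$ sends a generator to $(a/b)^{\pm1}$, so the labelled arrangements $\mathcal A_a$ are pairwise inequivalent. Thus Theorem 1.2 fails if only the proper localizations are assumed to be free. Theorem 1.4(1) also shows that the whirl has no free representation over any field.

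**Example 7.2** (Ziegler's example). The matroid $M_9=AG(2,3)$ has short lines, and its moduli scheme is $\operatorname{Spec}\mathbb Z[a]/(a^2-a+1)$, see [BK23]. This scheme is ramified over $\mathbb Z$ at the prime 3. By Corollary 6.1(1), the representation in characteristic 3 is nonfree. Ziegler's observation [Zie90] that the freeness of this matroid depends on the characteristic is thus explained by the ramification of the Eisenstein integers.

Over $\mathbb C$, the matroid $M_9$ has two inequivalent labelled representations, and both are free. So $\operatorname{cr}$ need not be injective on the free representations over a given field.

**Example 7.3** (Nonfree points need not be ramified). The pentagon matroid $M_{11}$ of [BK23] has moduli scheme $\operatorname{Spec}\mathbb Z[a]/(a^2-a-1)$, which is unramified over $\mathbb Z$ at 2. Its representations in characteristic 2 are nonfree [BK23]. Hence the converse of Theorem 1.5 is false.

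**Example 7.4** (Free arrangements with moduli). Abe, Cuntz, Kawanoue, and Nozawa found a one-parameter family of free complex arrangements with 13 hyperplanes [ACKN16]. So free arrangements need not be rigid. By Theorem 1.5, some cross-ratio varies to first order in every nonzero tangent direction at a free point. In particular, the tangent space of $\mathcal M(M)_k$ at a free representation has dimension at most $\sum_L(|L|-3)$, summed over the nontrivial lines.

Proposition 4.1 says nothing about torsion of order prime to the characteristic. We know of no free arrangement for which such torsion occurs.

**Conjecture 7.5.** *If $M$ has a free representation over some field, then $T(M)=0$.*

By Corollary 6.1(2), this would imply Terao's conjecture over $\mathbb R$ for all matroids with short lines, without any assumption on orientations.
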